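\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\SC}{\mathrm{SC}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Pay}{\mathrm{Pay}}
\newcommand{\COMP}{\mathrm{COMP}}
\newcommand{\PoA}{\mathrm{PoA}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\bF}{\bar F}

\title{Who Else Is Bidding?\\ Competition and Efficiency in First-Price Procurement Auctions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how competition among suppliers limits the inefficiency of first-price procurement. Palazzotto and Cristi showed that, with costs in $[1,R]$, the Price of Anarchy (PoA) has order $R$ when bids are capped at $R$, and order $\sqrt R$ under the best cap.

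We prove a bound for every market with independent costs, every finite cap and every Bayes--Nash equilibrium. The equilibrium social cost is at most the optimal social cost of the market obtained by deleting, at each cost level, the supplier with the largest hazard rate. The bound is tight. In its general form it also determines the equilibrium payment of every market up to a logarithmic factor.

It follows that the auction with $k+1$ copies of any asymmetric market is at least as efficient as the optimal allocation with $k$ copies. If no supplier holds more than a share $\delta$ of the hazard rate, the PoA is $\Theta(R^\delta)$, and $\Theta(R^{\delta/(1+\delta)})$ under the best cap. If the hazard rates are also increasing, the PoA is at most $1/(1-\delta)$, however wide the range of costs. We also compare the auction with the second-price auction, and extend the method to several units.
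\end{abstract}

\tableofcontents

\section{Introduction}

The \emph{Price of Anarchy} (PoA) compares the worst equilibrium of a mechanism with the allocation that a fully informed planner would choose. For the first-price auction that sells one item, it is known exactly: with independent values, every Bayes--Nash equilibrium attains a fraction $1-1/e^2$ of the optimal welfare \cite{JL23}.

Governments and firms use the same format to buy, and there the known guarantees are far weaker. Palazzotto and Cristi \cite{PC26} consider suppliers with costs in $[1,R]$. They show that the PoA is $R$ when bids are unrestricted, and $1+(R-1)/e^2$ when bids are capped at $R$. The best fixed cap gives $\sqrt R/e+O(1)$, and no regular random or secret cap chosen from the cost interval alone goes below $\sqrt R/8$. They ask whether information about the number of suppliers and their distributions can improve these bounds.

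This question matters because a buyer can often attract more suppliers, while she seldom knows enough to tune a cap. One would like to say that a competitive tender is nearly efficient. This is false without a cap, even when many suppliers share the lowest cost \cite{PC26}. We show that it is true with \emph{any} finite cap, and we identify the measure of competition that makes it true.

\subsection{Our Results}

Let $T$ be the cap, and suppose for the moment that the cost of supplier $i$ has hazard rate $h_i$. The optimal social cost is $\int_0^T\exp\bigl(-\int_0^t\sum_jh_j\bigr)\,dt$. Our main result (Theorem~\ref{thm:main}) implies that the social cost of every equilibrium satisfies
\begin{equation}\label{eq:intro}
\SC\ \le\ \int_0^T\exp\Bigl(-\int_0^t\min_i\sum_{j\ne i}h_j(s)\,ds\Bigr)\,dt .
\end{equation}
Strategic bidding therefore costs no more than losing the largest hazard rate at each cost level. The theorem itself allows atoms, gaps, mixed strategies and arbitrary tie-breaking, and it also bounds the payment. It has the following consequences.

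\begin{itemize}
\item \textbf{More suppliers beat a better mechanism:} every equilibrium with $k+1$ copies of a market costs at most the optimal allocation with $k$ copies (Theorem~\ref{thm:bk}). No assumption on the distributions is needed.

\item \textbf{A constant PoA:} call a market \emph{$\delta$-competitive} if no supplier holds more than a share $\delta$ of the total hazard rate at any cost level. If the hazard rates are increasing, the PoA is at most $1/(1-\delta)$, and the buyer \emph{pays} at most $2/(1-\delta)$ times the optimal social cost (Theorem~\ref{thm:light}).

\item \textbf{The exact dependence on $R$:} for arbitrary $\delta$-competitive markets with costs in $[1,R]$, the PoA is $\Theta(R^\delta)$ for every cap $T\ge R$, and $\Theta(R^{\delta/(1+\delta)})$ for the best cap (Theorem~\ref{thm:range}). The hidden constants are absolute. The orders $R$ and $\sqrt R$ of \cite{PC26} are the case $\delta=1$, which places no restriction on the market.
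\end{itemize}

Section~\ref{sec:tight} shows that the benchmark is the right one. The bound is tight for every value of its ratio to the optimum (Theorem~\ref{thm:tight}). In each single market, it is within a logarithmic factor of the payment of every equilibrium (Theorem~\ref{thm:instance}). The obvious alternative, the second-lowest cost, does not work: with three suppliers, the first-price social cost can exceed the second-price payment by any factor. With increasing hazard rates, however, the first-price auction pays at most four times as much as the second-price auction (Theorem~\ref{thm:second}). Section~\ref{sec:multi} treats the purchase of several units.

\subsection{Technical Ideas and Related Work}

Smoothness arguments \cite{ST13,RST17} test one deviation per bidder. Here we need an argument that works for every finite cap and fails without one, since the uncapped auction has equilibria with arbitrarily high prices \cite{BM99,PC26}. Our proof has two steps. We first bound the social cost by the profit of a hypothetical \emph{entrant} with cost zero. We then bound this profit with a \emph{ladder} of bids that climbs towards the cap. At each rung we select the supplier who bids least aggressively, and use the fact that she does not want to step down to the previous rung. These inequalities telescope, and the only loss at a rung is the hazard of the selected supplier. No differential equation is needed.

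The first step is a form of Myerson's virtual-value identity \cite{Mye81}, applied to the winning bid. Related entrants appear in \cite{JL23,HSV26}. Our worst-case instances adapt those of \cite{HHT14,JL23,PC26}, in which many weak bidders keep a strong one indifferent.

In the \textbf{PoA in auctions} literature, the closest work on the effect of competition concerns selling. Trivedi et al.\ \cite{TEA26} improve the guarantee $1-1/e$ when several bidders are likely to have values above a common floor. Bergemann, Brooks and Morris \cite{BBM17} bound the winning bid under all information structures, by combining deviations across bid levels. Both allow correlated values, and both involve square-root losses like that of Lemma~\ref{lem:curves}(iii). We use independence to obtain the sharp exponent $1-\delta$. Swinkels \cite{Swi99} and Hartline, Shah and vonAllmen \cite{HSV26} prove asymptotic efficiency as the number of units grows, whereas our bounds hold in each finite market. Comparisons between the strategies of asymmetric bidders go back at least to Lebrun \cite{Leb99}. Mares and Swinkels \cite{MS14} bound asymmetric procurement equilibria through symmetric auctions, using concavity properties of the distributions.

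Theorem~\ref{thm:bk} is a \textbf{resource augmentation} result, modelled on those of Bulow and Klemperer \cite{BK96} for revenue and Roughgarden and Tardos \cite{RT02} for routing. Duplicate bidders have been used to approximate the optimal revenue with second-price \cite{HR09} and first-price \cite{HHT14} auctions, under regularity. Babaioff, Goldner and Gonczarowski \cite{BGG20} prove welfare versions for a truthful double auction. We know of no earlier result of this kind for the efficiency of asymmetric first-price equilibria.

Finally, work on \textbf{procurement} has mostly changed the mechanism. The frugality literature bounds the payments of truthful mechanisms \cite{AT07,KKT05}, and Garimidi, Neuder and Roughgarden \cite{GNR26} study rules that split the contract. We keep the standard auction.

\section{Model}

A \emph{market} consists of $n\ge2$ suppliers with independent private costs $c_i\ge0$. The distributions are commonly known and otherwise arbitrary. We write
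\[
\bF_i(t):=\Pr[c_i>t],\qquad \Lambda_i(t):=-\ln\bF_i(t)\in[0,\infty],\qquad
\bF:=\prod_j\bF_j,\qquad \bF_{-i}:=\prod_{j\ne i}\bF_j .
\]
We call $\Lambda_i$ the \emph{cumulative hazard} of $i$. A \emph{type} is a realization of a supplier's cost.

The auction has a cap $0<T<\infty$. The lowest bid wins and is paid, provided that it is at most $T$. Ties are broken by any rule, possibly random, that depends only on the bids. If every bid exceeds $T$, the buyer uses an outside option. We value this option at $T$, except in Theorem~\ref{thm:range}.

Let $x_i(b)$ be the probability that $i$ wins with bid $b$. In a \emph{Bayes--Nash equilibrium}, outside a null set that we discard, every bid $b$ used by a type $c$ of supplier $i$ maximizes $(b-c)x_i(b)$. As in \cite{PC26}, no supplier bids below her cost. Let $c^{\mathrm{eq}}$ be the cost of the winner, or $T$ if there is none, and set
\[
\SC:=\E[c^{\mathrm{eq}}],\qquad
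\Pay:=\E\min\{T,b_1,\dots,b_n\},\qquad
\OPT:=\E\min\{T,c_1,\dots,c_n\}=\int_0^T\bF .
\]

Fix an equilibrium. Let $G_i(b):=\Pr[b_i\ge b]$, and define the products $G$ and $G_{-i}$ as above. These functions are nonincreasing and left-continuous. For $b\le T$ we have $G_{-i}(b^+)\le x_i(b)\le G_{-i}(b)$, so $x_i$ is nonincreasing. A bid just below $b'\le T$ wins with probability at least $G_{-i}(b')$. Hence, if type $c$ of supplier $i$ uses the bid $b$, then
\begin{equation}\label{eq:dev}
(b-c)\,G_{-i}(b)\ \ge\ (b-c)\,x_i(b)\ \ge\ (b'-c)\,G_{-i}(b')\qquad\text{for all }b'\in(c,T].
\end{equation}
We record two consequences.
\begin{itemize}
\item \emph{Rejections.} If the outside option is used with positive probability, then $G(T)>0$, so every type below $T$ has positive utility and bids at most $T$. Thus the option is used only when all costs are at least $T$.
\item \emph{Ties.} If a type earns a positive utility from $b$, then \eqref{eq:dev} with $b'=b$ gives $x_i(b)=G_{-i}(b)>0$. She thus wins whenever nobody bids less. So at most one supplier can bid $b$ with positive probability and earn a positive utility from it.
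\end{itemize}

\section{Competition Bounds the Social Cost}\label{sec:main}

\subsection{The benchmark}

Think of $\Lambda_i(t)$ as a budget that supplier $i$ has accumulated by cost level $t$. Budgets may be spent at once or saved for later. At each step the largest single expense is lost, so one supplier spending alone achieves nothing.

\begin{definition}[Competition curve]\label{def:curve}
A \emph{schedule} on thresholds $0\le t_1<\dots<t_m<T$ is a family of finite numbers $\lambda_{i,\ell}\ge0$ with $\sum_{r\le\ell}\lambda_{i,r}\le\Lambda_i(t_\ell)$ for all $i$ and $\ell$. Its \emph{gain} at step $\ell$ is
\[
\kappa_\ell:=\sum_i\lambda_{i,\ell}-\max_i\lambda_{i,\ell},
\qquad\text{and we put}\qquad f_\ell:=e^{-(\kappa_1+\dots+\kappa_\ell)} .
\]
A nonincreasing $f:[0,T)\to[0,1]$ is a \emph{competition curve} if, for all thresholds and all $\eta\in(0,1)$, some schedule has $f_\ell\le f(t_\ell)+\eta$ for every $\ell$. Let $\COMP$ be the infimum of $\int_0^Tf$ over all competition curves.
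\end{definition}

The benchmark depends only on the cost distributions and the cap. Making suppliers stochastically cheaper increases their budgets, so it preserves competition curves. The next lemma gives the curves that we use.

\begin{lemma}\label{lem:curves}
The following are competition curves.
\begin{enumerate}
\item[(i)] Every nonincreasing $f:[0,T)\to[0,1]$ that, when extended by $1$ to negative arguments, satisfies
\begin{equation}\label{eq:hr}
\bF_{-i}(t)\,f(s)\ \le\ \bF_{-i}(s)\,f(t)\qquad\text{for all $i$ and all $s<t<T$.}
\end{equation}
\item[(ii)] $H^{k-1}$, if $H:[0,T)\to[0,1]$ is nonincreasing and there are $k\ge2$ disjoint groups $A$ of suppliers with $\prod_{i\in A}\bF_i\le H$.
\item[(iii)] $\max_i\sqrt{\bF_{-i}}$, in every market.
\end{enumerate}
\end{lemma}

Condition \eqref{eq:hr} says that the lowest cost among the rivals of each supplier is below $f$ in the hazard rate order. The integrand of \eqref{eq:intro} satisfies it, with $h_j=\infty$ above the support of $c_j$.

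\begin{proof}
Fix the thresholds and $\eta$. Increments at the first step are measured from a negative argument.

(i) While all budgets are finite, each supplier $j$ spends the increment $\Delta_j$ of her budget. The gain is $\min_i\sum_{j\ne i}\Delta_j$, which by \eqref{eq:hr} is at least the increment of $-\ln f$. If exactly one supplier $i$ has an infinite budget, the others spend $\Delta_j$ and she spends $\max_{j\ne i}\Delta_j$. The gain is $\sum_{j\ne i}\Delta_j$, which again suffices. Once two budgets are infinite, both suppliers spend $\ln(1/\eta)$, and $f_\ell\le\eta$ from then on.

(ii) Let $\Theta:=-\ln\max\{H,\eta\}$. At each step, each group spends the increment of $\Theta$ in total, out of its members' unspent budgets. This is feasible because $\sum_{i\in A}\Lambda_i\ge\Theta$. No supplier spends more than the increment, so the gain is at least $k-1$ times the increment.

(iii) Truncate every budget at $2\ln(1/\eta)$. At each step everybody spends all that she has, with one exception: a supplier who holds more than all the others together spends only their total. The gain is at least half of the amount spent. After step $\ell$, all suppliers but one, say $i$, have exhausted their budgets. Hence $f_\ell\le\max\{\bF_{-i}(t_\ell)^{1/2},\eta\}$.
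\end{proof}

\subsection{The entrant and the ladder}

An entrant who bids just below $b$ wins with probability $G(b)$. She faces one rival more than any incumbent does, so she bids more aggressively. This lets us bound the social cost by her profit.

\begin{lemma}\label{lem:entrant}
In every equilibrium, $\SC\le\max_{b\in[0,T]}b\,G(b)$.
\end{lemma}

\begin{proof}
For $t\in[0,T]$, let $U(t):=\max_{b\in[t,T]}(b-t)G(b)$. The maximum is attained, at some $\beta=\beta(t)$, because $G$ is upper semicontinuous. We claim that
\begin{equation}\label{eq:tail}
\Pr[c^{\mathrm{eq}}>t]\ \le\ G(\beta(t)).
\end{equation}
This is clear for $t=T$. If $t<T$ and $U(t)=0$, the lowest bid is almost surely at most $t$, so the left side is zero. Let $U(t)>0$, and suppose that a type $c>t$ of supplier $i$ uses a bid $b<\beta$. Apply \eqref{eq:dev} with $b'=\beta$, and multiply by $G_i(b)\ge G_i(\beta)$:
\[
(b-c)\,G(b)\ \ge\ (\beta-c)\,G(\beta)\ >\ 0 .
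\]
This forces $G(b)>G(\beta)$. Adding $(c-t)G(b)>(c-t)G(\beta)$ contradicts the choice of $\beta$. So all types above $t$ bid at least $\beta$, and $c^{\mathrm{eq}}>t$ implies that the lowest bid is at least $\beta$. This proves \eqref{eq:tail}.

For $s<t$, the bid $\beta(t)$ now gives $U(s)\ge U(t)+(t-s)\Pr[c^{\mathrm{eq}}>t]$. Summing over finer and finer partitions of $[0,T]$ yields $U(0)\ge\int_0^T\Pr[c^{\mathrm{eq}}>t]\,dt=\SC$.
\end{proof}

The next lemma builds one rung of the ladder. Each supplier $j$ is assigned a quantile $q_j$, and we select the supplier whose bid at her quantile is highest.

\begin{lemma}\label{lem:rung}
Let $0\le t<b^\circ\le T$ with $G(b^\circ)>0$. Let $q_j\in(0,1]$ satisfy $q_j\ge\bF_j(t)$ for all $j$, and suppose that $G_j(b^\circ)>q_j$ for some $j$. Then there are a bid $\beta\in[b^\circ,T]$ and a supplier $i$ such that
\begin{enumerate}
\item[(a)] $G_i(\beta)\ge q_i$, and $G_j(\beta)\le q_j$ for all $j\ne i$;
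\item[(b)] $(\beta-t)\,G_{-i}(\beta)\ge(b^\circ-t)\,G_{-i}(b^\circ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a type \emph{low} if it is at most $t$. By \eqref{eq:dev} with $b'=b^\circ$, low types have positive utility, so they bid at most $T$. They also bid no higher than the non-low types of the same supplier. Indeed, suppose that a low type $c$ uses $b$, and that $c'>t$ uses $b'<b$. Adding the two optimality conditions gives $(c'-c)(x_j(b)-x_j(b'))\ge0$. Hence $x_j(b')=x_j(b)>0$, and $c'$ strictly prefers $b$, a contradiction.

Consider a supplier $j$ with $q_j<1$. She has low types; let $s_j\le T$ be the essential supremum of their bids. Every bid below $s_j$ comes from a low type. Let $\beta_j:=\sup\{b:G_j(b)>q_j\}$. Since $G_j(s_j^+)\le\bF_j(t)\le q_j$, we have $\beta_j\le s_j$. Moreover:
\begin{itemize}
\item \emph{Low types bid in $(\beta_j-\epsilon,\beta_j]$ with positive probability, for every $\epsilon>0$.} If $\beta_j=s_j$, this is the definition of $s_j$. If $\beta_j<s_j$, it follows from $G_j(\beta_j-\epsilon)>q_j\ge G_j(\beta_j^+)$.
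\item \emph{If $G_j(\beta_j)>q_j$, low types bid exactly $\beta_j$ with positive probability.} If $\beta_j=s_j$, this follows from $G_j(s_j)>\bF_j(t)$. If $\beta_j<s_j$, it follows from $G_j(\beta_j)>G_j(\beta_j^+)$.
\end{itemize}

Let $\beta:=\max_j\beta_j\in[b^\circ,T]$ and $D:=\{j:G_j(\beta)>q_j\}$. Each $j\in D$ has $\beta_j=\beta$, so she bids $\beta$ with positive probability and positive utility. By the remark on ties, $|D|\le1$. Let $i$ be the member of $D$ or, if $D$ is empty, any supplier with $\beta_i=\beta$. Left-continuity gives $G_i(\beta)\ge q_i$, so (a) holds.

Part (b) is trivial if $\beta=b^\circ$. Otherwise, take a low type $c$ of $i$ that uses a bid $b\in(b^\circ,\beta]$. By \eqref{eq:dev}, $(b-c)G_{-i}(b)\ge(b^\circ-c)G_{-i}(b^\circ)$. Subtracting $(t-c)G_{-i}(b)\le(t-c)G_{-i}(b^\circ)$ gives
\[
(b-t)\,G_{-i}(b)\ \ge\ (b^\circ-t)\,G_{-i}(b^\circ).
\]
Such bids $b$ come arbitrarily close to $\beta$, so (b) follows by left-continuity.
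\end{proof}

We now chain the rungs. The cap guarantees that the chain ends with no remainder.

\begin{lemma}\label{lem:ladder}
For every competition curve $f$ and every $b\in[0,T]$,
\[
b\,G(b)\ \le\ \int_0^T\min\{G(b),f(t)\}\,dt .
\]
\end{lemma}

\begin{proof}
Let $z:=G(b)$, which we may assume to be positive. Fix a schedule, and put $t_0:=0$, $t_{m+1}:=T$ and $f_0:=1$. Define
\[
q_{j,\ell}:=\exp\Bigl(-\sum_{r\le\ell}\lambda_{j,r}\Bigr),\qquad
P_\ell:=\exp\Bigl(\sum_{r\le\ell}\max_j\lambda_{j,r}\Bigr).
\]
Then $q_{j,\ell}\ge\bF_j(t_\ell)$ for $\ell\ge1$, and $f_\ell=P_\ell\prod_jq_{j,\ell}$. Also, $P_\ell\,q_{j,\ell}$ is nondecreasing in $\ell$ for every $j$.

We construct bids $b=\beta_0\le\beta_1\le\dots\le T$ with $G(\beta_\ell)>0$. Given $\beta_\ell$, let
\[
g_{j,\ell}:=\min\{G_j(\beta_\ell),q_{j,\ell}\},\qquad y_\ell:=P_\ell\prod_jg_{j,\ell}\ \le\ f_\ell ,
\]
so that $y_0=z$. Suppose that $\beta_{\ell-1}>t_\ell$, which implies $\ell\le m$. We choose $\beta_\ell$ so that
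\begin{equation}\label{eq:step}
(\beta_{\ell-1}-t_\ell)\,y_{\ell-1}\ \le\ (\beta_\ell-t_\ell)\,y_\ell .
\end{equation}
If $G_j(\beta_{\ell-1})\le q_{j,\ell}$ for all $j$, take $\beta_\ell:=\beta_{\ell-1}$. Then $g_{j,\ell}=g_{j,\ell-1}$ for all $j$, and \eqref{eq:step} holds. Otherwise, apply Lemma~\ref{lem:rung} with $t=t_\ell$, $b^\circ=\beta_{\ell-1}$ and $q_j=q_{j,\ell}$. It gives a bid $\beta_\ell$ and a supplier $i$, and (a) and (b) imply $G(\beta_\ell)>0$. Using first (a) and then (b),
\begin{align*}
(\beta_\ell-t_\ell)\,y_\ell
&=P_\ell\,q_{i,\ell}\,(\beta_\ell-t_\ell)\,G_{-i}(\beta_\ell)\\
&\ge P_{\ell-1}\,q_{i,\ell-1}\,(\beta_{\ell-1}-t_\ell)\,G_{-i}(\beta_{\ell-1})
\ \ge\ (\beta_{\ell-1}-t_\ell)\,y_{\ell-1}.
\end{align*}

Let $\hat y_\ell:=\min\{z,y_\ell\}$. Since $\beta_\ell\ge\beta_{\ell-1}$, inequality \eqref{eq:step} also holds for $\hat y$. Therefore
\[
(\beta_{\ell-1}-t_{\ell-1})\,\hat y_{\ell-1}\ \le\ (t_\ell-t_{\ell-1})\,\hat y_{\ell-1}+(\beta_\ell-t_\ell)\,\hat y_\ell .
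\]
We stop at the first $\ell$ with $\beta_{\ell-1}\le t_\ell$, which happens by $\ell=m+1$. For this $\ell$, the last inequality holds without its final term. Adding up,
\[
bz\ \le\ \sum_{\ell=0}^m(t_{\ell+1}-t_\ell)\min\{z,f_\ell\}.
\]
Finally, take $t_\ell=(\ell-1)T/m$ and a schedule with $f_\ell\le f(t_\ell)+\eta$. Letting $\eta\to0$ and $m\to\infty$ proves the lemma.
\end{proof}

\begin{theorem}\label{thm:main}
Consider any market with independent costs, any finite cap and any tie-breaking rule. For every Bayes--Nash equilibrium and every competition curve $f$,
\[
\SC\ \le\ \int_0^Tf(t)\,dt
\qquad\text{and}\qquad
\Pay\ \le\ \int_0^Tf(t)\Bigl(1+\ln\frac1{f(t)}\Bigr)dt ,
\]
where the second integrand is $0$ when $f(t)=0$. In particular, $\SC\le\COMP$.
\end{theorem}

\begin{proof}
The first bound follows from Lemmas~\ref{lem:entrant} and~\ref{lem:ladder}. For the second, let $B(z):=\max\{b\le T:G(b)\ge z\}$ for $z\in(0,1)$. This is the quantile function of the price, so $\Pay=\int_0^1B(z)\,dz$. Lemma~\ref{lem:ladder} gives $B(z)\le\int_0^T\min\{1,f(t)/z\}\,dt$. It remains to note that $\int_0^1\min\{1,u/z\}\,dz=u(1+\ln(1/u))$ for $u\in(0,1]$.
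\end{proof}

\section{Guarantees Without a Dominant Supplier}\label{sec:guarantees}

We first compare the auction with a planner who has slightly fewer suppliers. The base market below is arbitrary, and may consist of a single supplier.

\begin{theorem}\label{thm:bk}
Let $\OPT_k$ be the optimal social cost with $k\ge1$ independent copies of a base market. With $k+1$ copies, every equilibrium satisfies
\[
\SC\ \le\ \OPT_k .
\]
The same bound holds in any market that contains $k+1$ disjoint groups, each of whose lowest cost is stochastically at most the lowest cost of the base market.
\end{theorem}

\begin{proof}
Let $H$ be the survival function of the lowest cost in the base market. By Lemma~\ref{lem:curves}(ii), $H^k$ is a competition curve, and $\int_0^TH^k=\OPT_k$.
\end{proof}

To compare the auction with the optimum of the same market, we measure how concentrated the market is.

\begin{definition}[Competitive market]
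For $\delta\in(0,1]$, a market is \emph{$\delta$-competitive} if $f=\bF^{1-\delta}$ satisfies \eqref{eq:hr} for all $i$ and all $s<t$. We use the convention $0^0=1$.
\end{definition}

With densities, this holds when $h_i(t)\le\delta\sum_jh_j(t)$ for all $i$ and all $t$ with $\bF(t)>0$. The ratio $h_i(t)/\sum_jh_j(t)$ is the probability that $i$ is the cheapest supplier, given that the lowest cost is $t$. So $\delta$ bounds the efficient market shares at each cost level. Every market is $1$-competitive, and $k$ copies of any market are $1/k$-competitive. By Theorem~\ref{thm:main}, every equilibrium of a $\delta$-competitive market satisfies
\begin{equation}\label{eq:delta}
\SC\ \le\ \int_0^T\bF(t)^{1-\delta}\,dt .
\end{equation}

Call a function $f$ \emph{light-tailed} if $f(t)^\alpha\le f(\alpha t)$ for all $t\ge0$ and $\alpha\in(0,1)$. A survival function $\bF_i$ is light-tailed whenever $\Lambda_i$ is convex with $\Lambda_i(0)=0$. This covers increasing hazard rates, and hence all log-concave densities on $[0,\infty)$. Products, positive powers and maxima preserve the property.

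\begin{theorem}\label{thm:light}
Consider a $\delta$-competitive market with $\delta<1$ in which every $\bF_i$ is light-tailed. For every cap and every equilibrium,
\[
\SC\ \le\ \frac{\OPT}{1-\delta}\qquad\text{and}\qquad\Pay\ \le\ \frac{2\,\OPT}{1-\delta}.
\]
\end{theorem}

\begin{proof}
A light-tailed $f$ satisfies $\int_0^Tf^\alpha\le\int_0^Tf(\alpha t)\,dt\le\frac1\alpha\int_0^Tf$. Taking $f=\bF$ and $\alpha=1-\delta$ in this inequality, \eqref{eq:delta} gives the first bound. Next, $f\ln(1/f)\le(f^\alpha-f)/(1-\alpha)$, so $\int_0^Tf\ln(1/f)\le\frac1\alpha\int_0^Tf$. Letting $\alpha\to1$ in Theorem~\ref{thm:main},
\begin{equation}\label{eq:lightpay}
\Pay\ \le\ 2\int_0^Tf\qquad\text{for every light-tailed competition curve }f .
\end{equation}
The curve $\bF^{1-\delta}$ gives the second bound.
\end{proof}

We now return to the setting of \cite{PC26}: costs lie in $[1,R]$, the outside option costs $R$, and the optimum is $\E\min_ic_i$. Let $\PoA_\delta(R,T)$ be the worst ratio over all $\delta$-competitive markets, tie-breaking rules and equilibria under the cap $T\ge1$.

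\begin{theorem}\label{thm:range}
Let $\tau:=\min\{T,R\}$. For every $\delta\in(0,1]$,
\[
\frac1{96}\max\Bigl\{\tau^\delta,\frac R\tau\Bigr\}\ \le\ \PoA_\delta(R,T)\ \le\ \tau^\delta+\frac R\tau .
\]
So every cap $T\ge R$ has PoA $\Theta(R^\delta)$. The best cap has PoA $\Theta(R^{\delta/(1+\delta)})$, and $T=R^{1/(1+\delta)}$ attains this order.
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $\mu:=\E\min_ic_i\ge1$. With the outside option valued at $T$, the social cost is at most $\int_0^\tau\bF^{1-\delta}$. This follows from \eqref{eq:delta} if $\delta<1$, and is trivial if $\delta=1$. By H\"older's inequality, the integral is at most $\tau^\delta\mu^{1-\delta}\le\tau^\delta\mu$. If $T<R$, each rejection adds less than $R$. Rejections require $\min_ic_i\ge T$, so their probability is at most $\mu/T$.

\emph{Lower bound.} If $T<R$, two suppliers with the same cost slightly above $T$ are always rejected, and the ratio approaches $R/T$. The instance with ratio $\tau^\delta/96$ is in Appendix~\ref{app:instances}.
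\end{proof}

\begin{remark}[Selling]
For values in $[0,T]$, the map $c_i=T-v_i$ turns a first-price sale without overbidding into our auction, as in \cite{PC26}. So, in every equilibrium of the selling auction, $k+1$ copies of a market yield at least the optimal welfare of $k$ copies. If the mirrored market is $\delta$-competitive and $F$ is the distribution function of the highest value, the welfare is at least $\int_0^T(1-F^{1-\delta})\ge(1-\delta)\,\E\max_iv_i$. This exceeds the general guarantee of \cite{JL23} when $\delta<1/e^2$.
\end{remark}

\section{The Benchmark Is Tight}\label{sec:tight}

The ratio $\COMP/\OPT$ measures how much competition a market lacks. As a function of this ratio, Theorem~\ref{thm:main} gives the exact PoA.

\begin{theorem}\label{thm:tight}
For every $\rho>1$, the supremum of $\SC/\OPT$ over all markets and caps with $0<\COMP\le\rho\,\OPT$, and over all their tie-breaking rules and equilibria, equals $\rho$.
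\end{theorem}

In the worst case, several cheap suppliers randomize over a long range of prices, and a fringe of costlier suppliers almost always undercuts them. The proof is in Appendix~\ref{app:instances}. The benchmark also describes each individual market.

\begin{theorem}\label{thm:instance}
If all costs and the cap are at least $1$, every equilibrium satisfies
\[
\frac{\COMP}{1+\ln T}\ \le\ \Pay\ \le\ (1+\ln T)\,\COMP .
\]
\end{theorem}

\begin{proof}[Proof sketch]
The upper bound follows from Theorem~\ref{thm:main} by concavity. For the lower bound, we view the equilibrium bids as the costs of a more expensive market. Since no supplier gains by raising her bid, that market has a competition curve below $\underline b/t$, where $\underline b$ is the lowest price. The full proof is in Appendix~\ref{app:instance}.
\end{proof}

One might expect the second-lowest cost $c_{(2)}$ to be a simpler benchmark. Let $\SP:=\E\min\{T,c_{(2)}\}$ be the payment of the truthful second-price auction with the same cap.

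\begin{theorem}\label{thm:second}
Every equilibrium satisfies $\SC\le\int_0^T\sqrt{\Pr[c_{(2)}>t]}\,dt$. If every $\bF_i$ is light-tailed, then $\SC\le2\,\SP$ and $\Pay\le4\,\SP$. In general, $\SC/\SP$ is unbounded, even with three suppliers.
\end{theorem}

\begin{proof}
\emph{Upper bounds.} Use the curve $f=\max_i\sqrt{\bF_{-i}}$, and note that $\bF_{-i}(t)\le\Pr[c_{(2)}>t]$. In the light-tailed case, $f$ is light-tailed and $f(t)\le\Pr[c_{(2)}>t/2]$. So $\int_0^Tf\le2\,\SP$, and \eqref{eq:lightpay} bounds the payment.

\emph{Lower bound.} Fix $1<p<T$, and let $c:=p/4$. Suppliers $1$ and $2$ bid in $[1,T]$ according to
\[
G_1(b)=G_2(b)=
\begin{cases}
b^{-2/3}, & 1\le b\le p,\\[2pt]
p^{-2/3}\sqrt{(p-c)/(b-c)}, & p\le b\le T.
\end{cases}
\]
Supplier $3$ bids in $[1,T]$ according to $G_3(b)=1/(bG_1(b))$. This function is decreasing, because $b/\sqrt{b-c}$ increases for $b\ge2c$. The remaining mass of each supplier is at $T$, and supplier $3$ wins ties. Suppliers $1$ and $2$ have cost $T$ when they bid $T$, and cost $0$ otherwise. Supplier $3$ has cost $\min\{b,p\}/4$ when she bids $b$.

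Suppliers $1$ and $2$ win with probability $1/b$ on $[1,T)$, so their zero-cost types are indifferent there and cannot do better. Their other types cannot earn a profit. A type $c'\le c$ of supplier $3$ earns $(b-c')G_1(b)^2$. On $[1,p]$ this is largest at $b=4c'$. On $[p,T]$ it is nonincreasing, and it is constant if $c'=c$. Hence the profile is an equilibrium.

The wins of supplier $3$ below $p$ give
\[
\SC\ \ge\ \int_1^p\frac b4\cdot b^{-4/3}\cdot\frac13b^{-4/3}\,db=\frac{1-p^{-2/3}}8 .
\]
With $\epsilon:=G_1(T)$, we have $\SP\le\epsilon^2T+2\epsilon c$, which tends to $\frac34p^{-1/3}$ as $T\to\infty$. Now let $p\to\infty$.
\end{proof}

\begin{remark}
Every supplier has a rival whose cost is at most $c_{(2)}$. So the example shows that the hazard rate order in \eqref{eq:hr} cannot be weakened to first-order stochastic dominance.
\end{remark}

\section{Buying Several Units}\label{sec:multi}

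Suppose now that the buyer needs $K$ units and that each supplier has one. She accepts the $K$ lowest bids among those at most $T$, pays each of them, and buys any missing unit outside at cost $T$. Social costs are summed over the $K$ units. The entrant and the ladder still apply, with log-concavity replacing the product form of $G$. The proof of the next theorem is in Appendix~\ref{app:multi}.

\begin{theorem}\label{thm:multi}
Consider $k\ge2$ independent copies of a base market. Let $C$ be the $K$-th lowest cost among $k-1$ copies, with $C=\infty$ if they contain fewer than $K$ suppliers. Every equilibrium satisfies $\SC\le K\cdot\E\min\{T,C\}$. If $k\ge3$, then
\[
\SC\ \le\ \frac{k-1}{k-2}\,\OPT_1 ,
\]
where $\OPT_1$ is the optimal social cost of the $K$ units in the base market.
\end{theorem}

Tripling the suppliers thus brings the auction within a factor $2$ of the original optimum, for every $K$, every cap and all distributions.

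\section{Conclusion}

Once bids have a finite cap, the efficiency of first-price procurement is governed by the competition that remains after the largest hazard rate is removed. The polynomial losses of \cite{PC26} need either a dominant supplier or heavy tails. Without both, the PoA is constant, and one extra copy of the market always makes up for strategic bidding.

Several questions remain open. We do not know the best constant in Theorem~\ref{thm:light}, or the best exponent that can replace the square root in Theorem~\ref{thm:second}. The lower bound of Theorem~\ref{thm:range} covers deterministic caps only.

For several units, our comparison loses a constant factor, and the exact analogue of Theorem~\ref{thm:bk} may hold. Matroid constraints and suppliers with several units seem to need new ideas, since our ladder follows a single market price.

\subsection*{AI Disclosure}
The results and the text of this paper were produced by an AI system. They have not been refereed.

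\appendix
\section*{Appendix}

\section{Proofs for Sections~\ref{sec:guarantees} and~\ref{sec:tight}}

\subsection{The worst-case instances}\label{app:instances}

Fix integers $k\ge2$ and $N\ge1$, numbers $a>a'>0$ with $(k-1)a+Na'=1$, and prices $1<p\le p'\le T$. Let
\[
\gamma:=\frac{a-a'}{1+a-a'},\qquad \epsilon:=p^{-a}(p/p')^{1/(k-1)},\qquad \epsilon_1\in[0,\epsilon].
\]
There are $k$ \emph{strong} suppliers, with cost $0$ or $p'$. The cost $p'$ has probability $\epsilon_1$ for supplier $1$, and $\epsilon$ for each of the others. There are also $N$ \emph{weak} suppliers. Each has cost $p'$ with probability $p^{-a'}$, and otherwise a cost in $[\gamma,\gamma p]$, with $\bF_i(\gamma b)=b^{-a'}$ for $b\in[1,p]$. Supplier $1$ wins ties.

\begin{lemma}\label{lem:example}
This market has an equilibrium with all bids at most $p'$ and
\[
\SC\ \ge\ \frac{Na'\gamma}{a}\,(1-p^{-a}).
\]
Moreover, $\E\min_{j\ne1}c_j\le k/(k-1)$ and $\OPT=\epsilon_1\,\E\min_{j\ne1}c_j$.
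\end{lemma}

\begin{proof}
Types with cost $p'$ bid $p'$. A weak type $\gamma b$ bids $b$, so weak bids have $G_w(b)=\min\{b,p\}^{-a'}$ on $[1,p']$. The zero-cost types randomize on $[1,p']$ so that every strong supplier has
\[
G_s(b)=b^{-a}\ \text{ on }[1,p],\qquad G_s(b)=p^{-a}(p/b)^{1/(k-1)}\ \text{ on }[p,p'].
\]
Since $G_s(p')=\epsilon$, only supplier $1$ may need to bid $p'$ with cost $0$.

Bids above $p'$ always lose, and bids below $1$ are worse than the bid $1$. So types with cost $p'$ cannot earn a profit. A strong supplier wins with probability $G_s^{k-1}G_w^N=1/b$ on $[1,p')$. At $p'$ she wins with probability at most $1/p'$, with equality for supplier $1$. Hence the zero-cost types best respond. A weak supplier wins with probability $b^{-(1+a-a')}$ on $[1,p)$, and with probability at most this on $[p,p']$, because $1/(k-1)\ge a$. The function $(b-c)\,b^{-(1+a-a')}$ is largest at $b=c/\gamma$, so the weak types also best respond.

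The wins of the weak suppliers below $p$ contribute
\[
N\int_1^p\gamma b\cdot b^{-(1+a-a')}\cdot a'b^{-a'-1}\,db=\frac{Na'\gamma}a(1-p^{-a})
\]
to the social cost. Let $W$ be the lowest weak cost. Since $1-Na'=(k-1)a$,
\[
\E W=\frac{\gamma Na'}{(k-1)a}\bigl(p^{(k-1)a}-1\bigr)+p'p^{-Na'}
\ \le\ \frac{\epsilon^{-(k-1)}}{k-1}+\epsilon^{-(k-1)} .
\]
Here we used $\gamma\le a$, $Na'\le1$, $\epsilon\le p^{-a}$ and $\epsilon^{k-1}p^{-Na'}=1/p'$. Finally, $\E\min_{j\ne1}c_j=\epsilon^{k-1}\E W$, and the formula for $\OPT$ follows from independence.
\end{proof}

Applying a map $c\mapsto1+Sc$, with $S>0$, to costs, bids and the cap preserves equilibria and $\delta$-competitiveness.

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The upper bound is Theorem~\ref{thm:main}. For the lower bound, take $\epsilon_1=0$ and $p=p'=T$, and rescale with $S=(\rho-1)(k-1)/k$. Supplier $1$ now has cost $1$ surely, so $\OPT=1$ and $f=\bF_{-1}$ satisfies \eqref{eq:hr}. Hence $\COMP\le1+Sk/(k-1)=\rho$. Let $p\to\infty$, then $N\to\infty$, then $a\to0$. The lower bound on the social cost in Lemma~\ref{lem:example} tends to $1$, so after rescaling it tends to $1+S$. Now let $k\to\infty$.
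\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:range}]
Let $k:=\max\{2,\lceil1/\delta\rceil\}$, so that $k\delta\ge1$ and $(k-1)\delta\le1$. Define $S$ by
\[
\tau=1+4^{k-1}S^{1/\delta},\qquad\text{so that}\qquad S\ge(\tau-1)^\delta/4 .
\]
If $S<1$, then $\tau^\delta\le1+(\tau-1)^\delta<5$ and the bound is trivial. Otherwise, take
\[
N=2k,\quad a=\frac1{2(k-1)},\quad a'=\frac1{4k},\quad p=4^{k-1},\quad p'=p\,S^{(1-\delta)/\delta},\quad\epsilon_1=\frac1{2S}.
\]
Then $\epsilon=\frac12S^{-(1-\delta)/(\delta(k-1))}\ge\epsilon_1$, because $k\delta\ge1$.

This market is $\delta$-competitive. At cost $0$ the total cumulative hazard jumps by $k\ln2+\frac1\delta\ln S$. The largest individual jump is $\ln2+\ln S$, which is at most a share $\delta$ of the total. On $(0,p')$ each weak supplier has share $1/N\le\delta$. At $p'$ every $\bF_{-i}$ vanishes.

We have $Na'=\frac12$, $p^{-a}=\frac12$ and $\gamma\ge a/3$. So Lemma~\ref{lem:example} gives $\SC\ge1/12$ and $\OPT\le1/S$. After the map $c\mapsto1+Sc$, all costs and bids lie in $[1,\tau]$, and the ratio is at least
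\[
\frac{1+S/12}2\ \ge\ \frac12+\frac{(\tau-1)^\delta}{96}\ \ge\ \frac{\tau^\delta}{96}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:instance}}\label{app:instance}

\begin{proof}
\emph{Upper bound.} All budgets vanish below $1$, so every competition curve has $\int_0^Tf\ge1$. The function $u(1+\ln(1/u))$ is concave. Hence Theorem~\ref{thm:main} and Jensen's inequality give $\Pay\le(1+\ln T)\int_0^Tf$.

\emph{Lower bound.} Let $\underline b\ge1$ and $\bar b\le T$ be the smallest and largest points in the support of the price $\min\{T,b_1,\dots,b_n\}$. We first show that
\begin{equation}\label{eq:up}
s\,G_{-i}(s)\ \ge\ t\,G_{-i}(t)
\end{equation}
whenever $s<t\le T$ and $s$ is in the support of $b_i$. If a type $c$ uses $b<t$, apply \eqref{eq:dev} with $b'=t$ and add $cG_{-i}(b)\ge cG_{-i}(t)$. This gives $bG_{-i}(b)\ge tG_{-i}(t)$. Now let $b\to s$ and use upper semicontinuity.

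Next, the support of the price has no gap. Suppose that $(s,s')$ is a gap, with both ends in the support. Then $G$ is positive and constant on $(s,s')$, so every $G_j$ is constant there. A type that bids $s$ could earn a profit inside the gap, so her utility is positive. By the remark on ties, at most one supplier has an atom at $s$. Let $i$ be that supplier or, if there is none, any supplier with $s$ in her support. Then $G_{-i}(s)=G_{-i}(t)>0$ for $t\in(s,s')$, contradicting \eqref{eq:up}.

So every point of $[\underline b,\bar b)$ is in some supplier's support, and \eqref{eq:up} shows that $bG(b)$ is nonincreasing on $[\underline b,\bar b]$. We deduce that \eqref{eq:up} holds for \emph{every} $i$ and all $\underline b\le s<t\le\bar b$. By left-continuity we may take $t<\bar b$. Let $s'$ be the first point of $[s,t]$ in the support of $b_i$, or $t$ if there is none. Then $G_i(s)=G_i(s')>0$, and therefore
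\[
sG_{-i}(s)\ \ge\ s'G_{-i}(s')\ \ge\ tG_{-i}(t).
\]

Now consider the market whose costs are the equilibrium bids. Its survival functions are $G_j(t^+)$. Let $f(t):=1$ for $t<\underline b$, and $f(t):=\underline b/t$ for $\underline b\le t<\bar b$. Taking right limits in \eqref{eq:up} shows that $f$ satisfies \eqref{eq:hr} in this market for all $t<\bar b$. If $\bar b<T$, some supplier $M$ never bids above $\bar b$, and $\bar b$ is in her support. For $t\ge\bar b$ we then put
\[
f(t):=\frac{\underline b}{\bar b}\cdot\frac{G_{-M}(t^+)}{G_{-M}(\bar b)},
\]
or $f(t):=0$ if $G_{-M}(\bar b)=0$. For such $t$, condition \eqref{eq:hr} is trivial for $i\ne M$, because its left side vanishes. For $i=M$ it is an equality if $s\ge\bar b$, and otherwise it follows from \eqref{eq:up} between $s$ and $\bar b$. Also, \eqref{eq:up} at $s=\bar b$ gives $f(t)\le\underline b/t$.

Thus $f$ is a competition curve for the market of bids. Costs are at most bids, so it is also one for the original market. Hence
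\[
\COMP\ \le\ \underline b\,\bigl(1+\ln(T/\underline b)\bigr)\ \le\ (1+\ln T)\,\Pay .\qedhere
\]
\end{proof}

\section{Proofs for Section~\ref{sec:multi}}\label{app:multi}

For $g\in[0,1]^n$ and $S\subseteq[n]$, take independent events with probabilities $1-g_j$, for $j\in S$. Let $N_S$ be the number that occur, and let $X_S(g):=\Pr[N_S\le K-1]$. This function is nondecreasing in $g$. We write $X$ for $S=[n]$, and $X_{-i}$ for $S=[n]\setminus\{i\}$.

\begin{lemma}\label{lem:logconcave}
If $S\subseteq S'$, then $X_{S'}/X_S$ is nondecreasing in $g$ on the set where $X_{S'}>0$.
\end{lemma}

\begin{proof}
It suffices to consider $S'=S\cup\{j\}$. Then
\[
\frac{X_{S'}}{X_S}=1-(1-g_j)\,\frac{\Pr[N_S=K-1]}{\Pr[N_S\le K-1]} .
\]
Fix $e\in S$, and let $\pi_r:=\Pr[N_{S\setminus\{e\}}=r]$ and $\Pi_r:=\sum_{r'\le r}\pi_{r'}$. The last fraction equals
\[
\frac{g_e\pi_{K-1}+(1-g_e)\pi_{K-2}}{g_e\Pi_{K-1}+(1-g_e)\Pi_{K-2}} .
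\]
It is nonincreasing in $g_e$ provided that $\pi_{K-1}\Pi_{K-2}\le\pi_{K-2}\Pi_{K-1}$. A sum of independent Bernoulli variables has a log-concave distribution, so $\pi_{K-1}\pi_{r-1}\le\pi_{K-2}\pi_r$ for $r\le K-1$. Summing over $r$ gives the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:multi}]
Let $\mathbf G(b):=(G_j(b))_j$. For $b\le T$, we have $X_{-i}(\mathbf G(b^+))\le x_i(b)\le X_{-i}(\mathbf G(b))$. So \eqref{eq:dev} holds with $X_{-i}(\mathbf G)$ in place of $G_{-i}$. We follow Section~\ref{sec:main} with this substitution, and with $X(\mathbf G)$ in place of $G$.

\emph{The entrant.} In Lemma~\ref{lem:entrant}, the factor $G_i$ becomes $X(\mathbf G)/X_{-i}(\mathbf G)$, which is nonincreasing in the bid by Lemma~\ref{lem:logconcave}. So, when $U(t)>0$, all types above $t$ again bid at least $\beta(t)$. A unit is then bought at a cost above $t$ only if fewer than $K$ bids are below $\beta(t)$. When $U(t)=0$, no unit costs more than $t$. In both cases the expected number of such units is at most $KX(\mathbf G(\beta(t)))$, and we obtain
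\begin{equation}\label{eq:multientrant}
\SC\ \le\ K\max_{b\le T}\,b\,X(\mathbf G(b)).
\end{equation}

\emph{A rung.} The proof of Lemma~\ref{lem:rung} is unchanged, except that $D$ may have several members. If $D$ is nonempty, let $i$ be any member. Part (b) and the bound $G_i(\beta)\ge q_i$ hold as before. With $g_j:=\min\{G_j(\beta),q_j\}$, we replace the rest of (a) by
\begin{equation}\label{eq:multirung}
X_{-i}(\mathbf G(\beta))=X_{-i}(g).
\end{equation}
This is clear if $|D|\le1$. If $|D|\ge2$, we show that at most $K$ suppliers have $g_j<1$. Since $i$ is one of them, both sides of \eqref{eq:multirung} then equal $1$.

Suppose that more than $K$ suppliers have $g_j<1$. Those outside $D$ bid below $\beta$ with positive probability. At most $K-1$ suppliers do so surely, because $i$ can win at $\beta$. So there is a set $A$, disjoint from $D$ and with $K+1-|D|\le|A|\le K-1$, for which the following event has positive probability: exactly the members of $A$ bid below $\beta$, and all members of $D$ bid $\beta$. On this event some member of $D$ loses, although fewer than $K$ bids are lower. This contradicts $x_j(\beta)=X_{-j}(\mathbf G(\beta))$, which \eqref{eq:dev} gives for every $j\in D$.

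\emph{The ladder.} Fix $b\le T$ with $X(\mathbf G(b))>0$, thresholds, and $\eta\in(0,1)$. Let $q_{j,0}:=1$ and $q_{j,\ell}:=\max\{\bF_j(t_\ell),\eta\}$. Construct the bids $\beta_\ell$ and the vectors $g_\ell=(g_{j,\ell})_j$ as in Lemma~\ref{lem:ladder}. The bound $X\ge G_iX_{-i}$ keeps $X(\mathbf G(\beta_\ell))$ positive. Then $X(g_\ell)>0$ as well, since the two vectors have the same zero entries.

Let $\hat g_\ell$ be obtained from $g_\ell$ by sorting the $k$ entries of each base supplier in increasing order. Since $g_\ell\le g_{\ell-1}$, also $\hat g_\ell\le\hat g_{\ell-1}$. Let $S$ consist of the first $k-1$ positions of each base supplier, and redefine $y_\ell:=X_S(\hat g_\ell)$.

We check \eqref{eq:step}. If no rung is needed, then $g_\ell=g_{\ell-1}$ and it is an equality. Otherwise the selected supplier $i$ has $g_{i,\ell}=q_{i,\ell}$, which is the largest entry among her copies. Let $S'\supseteq S$ contain every position except the last one of her base supplier. Then
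\[
X_{-i}(\mathbf G(\beta_\ell))=X_{S'}(\hat g_\ell),\qquad
X_{-i}(\mathbf G(\beta_{\ell-1}))\ \ge\ X_{-i}(g_{\ell-1})\ \ge\ X_{S'}(\hat g_{\ell-1}).
\]
So part (b) gives $(\beta_\ell-t_\ell)X_{S'}(\hat g_\ell)\ge(\beta_{\ell-1}-t_\ell)X_{S'}(\hat g_{\ell-1})$. By Lemma~\ref{lem:logconcave}, $X_S/X_{S'}$ is at least as large at $\hat g_\ell$ as at $\hat g_{\ell-1}$. Multiplying the two inequalities gives \eqref{eq:step}.

Telescoping as before,
\[
b\,X(\mathbf G(b))\ \le\ b\,y_0\ \le\ \sum_{\ell=0}^m(t_{\ell+1}-t_\ell)\,X_S\bigl((q_{j,\ell})_j\bigr).
\]
As $\eta\to0$, the last factor tends to $\Pr[C>t_\ell]$ for $\ell\ge1$. Refining the thresholds and using \eqref{eq:multientrant} gives $\SC\le K\cdot\E\min\{T,C\}$.

\emph{Comparison with the base market.} Let $N_r(t)$ be the number of suppliers in copy $r$ with cost at most $t$. Then $\OPT_1=\int_0^T\E(K-N_1(t))_+\,dt$. If $C>t$, then $\sum_{r=1}^{k-1}N_r(t)<K$, so $\sum_{r=1}^{k-1}(K-N_r(t))_+\ge(k-2)K$. Hence, for $k\ge3$,
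\[
K\Pr[C>t]\ \le\ \frac{k-1}{k-2}\,\E(K-N_1(t))_+ .
\]
Integrating over $[0,T]$ completes the proof.
\end{proof}

\end{document}
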